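# Intrinsic Separability in the Multiscale Analysis of Blood Pressure Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fixed-scale wavelet fluctuation and a modulus-maxima scaling exponent were found to separate vasovagal syncope patients from controls equally well. We determine the relation between such measures for long Gaussian records, allowing for variability between subjects. Every measure that uses modulus maxima and separates the classes is strictly outperformed by an explicit function of second moments at the same scales. The gain grows exponentially with the order of the moment. Two equally significant measures of the two kinds never exhaust the intrinsic separability, and we bound the gap sharply. The intrinsic value is approached by combining fixed-scale fluctuations in the Gaussian basis, but not always in the Haar basis.

&nbsp;

Physiological signals fluctuate over many time scales, and the wavelet transform offers two common ways of summarizing them. One can measure the root-mean square $\sigma_w(s)$ of the coefficients at a chosen scale [1]. Alternatively, one can sum powers of their modulus maxima [2] and extract scaling exponents $\tau(q)$ [3]. The merits of the two choices have been compared on heartbeat records [3–5].

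Marrone *et al.* [6] applied both to systolic pressure in vasovagal syncope. They computed $\sigma_w(32)$ with the Haar wavelet and $\tau(1)$ with the third derivative of the Gaussian (TDG). The Wilcoxon–Mann–Whitney (WMW) probabilities were $3.5\times10^{-3}$ and $4.5\times10^{-3}$. They concluded that the two approaches are in a sense equivalent. They asked whether the common separation is the intrinsic one, and how the basis affects the outcome.

Related theory has since developed along three lines. First, spectral estimates are asymptotically sufficient for Gaussian series [7,8], and the likelihood expansion used below is standard [9]. This suggests that maxima cannot add information, but does not decide whether they lose any. Second, the sampling errors of wavelet variances and exponents have been studied [10–13], and second moments are known to be the best absolute moments for fractional Brownian motion [12]. A recent efficiency bound for more general statistics [14] covers one scale with independent coefficients. Third, central limit theorems and positivity criteria exist for critical points of Gaussian fields [15,16]. To our knowledge, none of these works excludes that the extra noise of the maxima cancels between correlated scales, or settles the questions of Ref. [6].

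Here we answer those questions for Gaussian records. Our main result, statement (C), is that this cancellation is impossible, whatever the spectrum, scales, moments and weights. The observed equivalence is thereby replaced by a strict ordering, and $\tau(1)$ by a better statistic in closed form. Statement (A) identifies the intrinsic separation by standard methods, (B) treats the choice of basis, and (D) quantifies what a tie between the two measures leaves unused. The work is theoretical, and no recordings are analysed.

Vasovagal syncope is a transient loss of consciousness caused by a failure of autonomic pressure control. The records of Ref. [6] contain about a thousand beats, so sampling error, individual variability and the effect of the disease may all matter. We therefore take a limit in which the three remain comparable.

Let $P_0,\dots,P_M$ be the pressure maxima, with the baseline $P_0$ subtracted. For each subject, the increments $X_i=P_i-P_{i-1}$ form a centred stationary Gaussian sequence with spectrum

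$$f(\omega)\,e^{g(\omega)/\sqrt M},\qquad g=\xi\ \ \text{(controls)},\qquad g=\xi+h\ \ \text{(positives)}.\tag{1}$$

Spectra are normalized so that the variance is their average over $[-\pi,\pi]$. The function $f$ is even and bounded, with $\int\log f>-\infty$. This allows pressure spectra from white to Brownian, including $1/\omega$ noise with respiratory and baroreflex peaks. The disease signature $h$ is even and bounded. The individual term $\xi$ is a centred Gaussian random even continuous function, possibly zero, drawn independently for each subject. On even real functions we use

$$\langle u,v\rangle=\frac1{4\pi}\int_{-\pi}^{\pi}uv\,d\omega,$$

and we define the covariance operator $K$ by $\mathrm{Var}\langle u,\xi\rangle=\langle u,Ku\rangle$.

The wavelet coefficients are

$$W_s(n)=s^{-1}\sum_iP_i\,\psi\big((i-n)/s\big).\tag{2}$$

In the Haar case $s$ is even, and $\psi$ is $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$. In the TDG case $s>0$ is real and $\psi=(d/dt)^3e^{-t^2/2}$. The label $s$ will also record the basis. Each $W_s$ is a filtered version of $X$, with an entire, $2\pi$-periodic transfer function $H_s$. Put $\omega_l=\omega+2\pi l$. Direct summation and Poisson's formula give, respectively,

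$$H_s^{\rm Haar}=-\frac{e^{i\omega}}s\left(\frac{1-e^{is\omega/2}}{1-e^{i\omega}}\right)^2,\qquad H_s^{\rm TDG}=\frac{i\sqrt{2\pi}\,s^3}{1-e^{-i\omega}}\sum_l\omega_l^3e^{-s^2\omega_l^2/2}.\tag{3}$$

A bar denotes the average over $\log M\le n\le M-\log M$. Let $x^s(n)=(W_s(n-1),W_s(n),W_s(n+1))$. For $q>0$ and $j=0,1,2$ put

$$F_q(x)=|x_0|^q\,\mathbf 1\{|x_{-1}|<|x_0|,\ |x_1|<|x_0|\},$$

$$Z_q(s)=\overline{F_q(x^s(n))},\qquad \hat R_j(s)=\overline{W_s(n)W_s(n+j)}.\tag{4}$$

Up to normalization, $Z_q$ is the partition function of Ref. [6]. The fitted exponent is $\tau(q)=\sum_sa_s\log Z_q(s)$, where the regression weights satisfy $\sum a_s=0$ and $\sum a_s\log s=1$. The $\hat R_j$ are fixed-scale fluctuation measures. Indeed $\hat R_0=\sigma_w^2$, and $2(\hat R_0-\hat R_j)$ is, up to end terms, the mean square of $W_s(n+j)-W_s(n)$.

By a *measure* $T$ we mean a fixed smooth function of finitely many quantities (4), in either or both bases. Let $z_q(R)$ be the mean of $F_q(x)$ for a centred Gaussian triple with positive definite covariance $(R_{|a-b|})$. We define the *companion* $T^*$ by replacing every $Z_q(s)$ in $T$ by $z_q(\hat R(s))$. It is defined with probability tending to one, and requires no knowledge of $f$, $h$ or $K$.

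**(A)** *For every measure $T$ there are a constant $t$, a bounded even function $u$ and a number $\gamma\ge0$ such that, for each $g$,*

$$\sqrt M\,(T^*-t,\ T-T^*)\Rightarrow N(\langle u,g\rangle,\|u\|^2)\otimes N(0,\gamma).\tag{5}$$

*Hence the limiting distance between the classes, in standard deviations, is*

$$d(T)=\frac{|\langle u,h\rangle|}{\sqrt{\langle u,(I+K)u\rangle+\gamma}}.\tag{6}$$

*No test based on the record, with limiting false-positive rate $\alpha$, has limiting sensitivity above $\Phi(D+\Phi^{-1}(\alpha))$, where $\Phi$ is the normal distribution function and*

$$D^2=\langle h,(I+K)^{-1}h\rangle.\tag{7}$$

We consider only measures for which the denominator in (6) is nonzero. A threshold on $T$ gives sensitivity $\Phi(d+\Phi^{-1}(\alpha))$, and the area under its receiver-operating characteristic (ROC) is $\Phi(d/\sqrt2)$. The power of the one-sided WMW test also increases with $d$. We call $D$ the *intrinsic separation*.

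The proof uses two standard results.

- Arcones' theorem [17, Theorem 4]. Let $Y_n$ be a centred stationary Gaussian vector sequence with square-summable covariances, and let $F$ be even and square-integrable. Then $M^{-1/2}\sum_{n\le M}[F(Y_n)-EF]$ is asymptotically normal, with variance $\sum_n\mathrm{Cov}(F(Y_0),F(Y_n))$.
- Le Cam's lemmas [18, Ch. 6]. Suppose that a statistic and a log-likelihood ratio are jointly asymptotically normal, the latter with mean equal to minus half its variance. Then $o_P(1)$ terms remain so under the alternative, and the limit of the statistic is shifted by the covariance of the two.

We first work at $g=0$. The triples $x^s(n)$ are nondegenerate, since $|H_s|^2f>0$ almost everywhere. Truncating the TDG at the ends of the record changes the retained coefficients by less than any power of $1/M$. As $W_s(n)\pm W_s(n+1)$ have bounded densities, with probability tending to one it changes no maximum position. We may therefore use untruncated filters and average over $1\le n\le M$, at a cost $o_P(M^{-1/2})$.

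Since $\log f$ is integrable, the normalized innovations $\varepsilon_n$ of $X$ form an orthonormal basis of its Gaussian space. For $u$ with Fourier coefficients $\hat u$, set

$$S_M(u)=\frac1{2\sqrt M}\sum_{n,m=1}^M\hat u(n-m)(\varepsilon_n\varepsilon_m-\delta_{nm}).$$

Its variance is at most $\|u\|^2$ and tends to this value. With $R_j=E\hat R_j$,

$$\sqrt M(\hat R_j-R_j)=S_M(2|H_s|^2f\cos j\omega)+o_P(1).\tag{8}$$

If $W_s$ is a finite moving average of $\varepsilon$, the two sides differ only by end terms. In general, approximate its bounded transfer function relative to $\varepsilon$ by Fejér means, which converge in $L^4$. Wick's formula then makes the variance of the error small uniformly in $M$.

Next we expand the likelihood. Identify $X_n$ with $e^{in\omega}$ in $L^2(f\,d\omega/2\pi)$. Let $\Pi$ and $\Pi'$ project on the spans of $X_1,\dots,X_M$ and $\varepsilon_1,\dots,\varepsilon_M$. For every $\delta>0$ there is an $L$ such that $\varepsilon_n$ lies within $\delta$ of the span of $X_{n-L},\dots,X_n$. In the Hilbert–Schmidt norm, therefore,

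$$\|\Pi-\Pi'\|_{HS}^2=2M-2\,\mathrm{tr}\,\Pi\Pi'\le2L+2M\delta^2,$$

and the left side is $o(M)$.

Under (1), the whitened record $Y$ has covariance $I+A/\sqrt M$, where $A=\Pi\sqrt M(e^{g/\sqrt M}-1)\Pi$ has bounded operator norm. Expansion in its eigenvalues gives the log-likelihood ratio

$$\Lambda_M(g)=\frac{Y^TAY-\mathrm{tr}A}{2\sqrt M}-\frac{\mathrm{tr}A^2}{4M}+o_P(1)=S_M(g)-\tfrac12\|g\|^2+o_P(1).\tag{9}$$

The second equality holds because $\|A-\Pi'g\Pi'\|_{HS}=o(\sqrt M)$, and multiplication by $g$ has matrix $\hat g(n-m)$ in the basis $\varepsilon$.

Now expand $F_q$ in Hermite (Wick) polynomials [19]. Only even orders occur, and the second-order term is $\frac12\sum_{a,b}E[\partial_a\partial_bF_q]\,(x_ax_b-R_{|a-b|})$. Derivatives are meant in the sense of distributions. Differentiating the Gaussian density gives

$$\frac{\partial z_q}{\partial R_j}=\frac12\sum_{|a-b|=j}E[\partial_a\partial_bF_q].$$

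Up to end terms, the average of the second-order term is thus the linear Taylor term of $z_q(\hat R)$. Hence

$$Z_q(s)=z_q(\hat R(s))+\overline{F_q^{(\ge4)}(x^s(n))}+o_P(M^{-1/2}),\tag{10}$$

where $F_q^{(\ge4)}$ collects the orders four and higher.

By (8), $\sqrt M(T^*-t)=S_M(u)+o_P(1)$ for a bounded $u$. By (10), $\sqrt M(T-T^*)$ equals, up to $o_P(1)$, a sum of terms of order at least four. We call its limiting variance $\gamma$. This sum is uncorrelated with every $S_M$. All the cross-spectra are bounded, so Arcones' theorem gives joint normality with $S_M(u)$ and $S_M(g)$, first for trigonometric polynomials $u,g$ and then by $L^2$ approximation. Equation (9) and Le Cam's lemmas yield (5), and averaging over $\xi$ yields (6).

For the last assertion put $v=(I+K)^{-1}h=h-Kv$, a bounded function. Suppose that the observer is also given $\eta$, equal to $\xi$ for a control and to $\xi+Kv$ for a positive. Then $g=\eta$ or $g=\eta+v$, respectively. By the Cameron–Martin formula and (9), the log-likelihood ratio of the enlarged data is

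$$\langle v,\eta\rangle-\tfrac12\langle v,Kv\rangle+\Lambda_M(\eta+v)-\Lambda_M(\eta)=S_M(v)-\tfrac12D^2+o_P(1).$$

Its limits in the two classes are $N(\mp D^2/2,D^2)$. The Neyman–Pearson lemma gives the bound for the enlarged data, and so for the record alone. ∎

We begin the comparison with the scale-dependent measures. By (8), $\log\sigma_w(s)$ has $\gamma=0$ and $u=u_s:=|H_s|^2f/R_0(s)$.

**(B)** *Let $h\ne0$. The supremum of $d$ over finite linear combinations of the TDG quantities $\log\sigma_w(s)$, with $s$ in any given open interval, is $D$. In contrast, if $f\ge c|\omega|$ with $c>0$, there is an $h$ with $D>0$ for which every finite set of Haar values $\sigma_w(s)$ has the same limiting law in the two classes.*

Expression (6) with $\gamma=0$ is continuous at $u=v$, where it equals $D$. It therefore suffices to show that the $u_s$ span a dense subspace. If $w$ is orthogonal to all of them, then $d\mu=wf\,d\omega$ satisfies $\int_0^\pi|H_s|^2d\mu=0$. We show that any finite signed measure $\mu$ on $(0,\pi)$ with this property vanishes.

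By analyticity the property holds for all $\lambda=s^2>0$. The terms $l\ne0$ in (3) add up to an odd function of $\omega$. Bounding its derivative shows that its modulus is at most $C\lambda\omega e^{-\lambda(2\pi-\omega)^2/2}$ for $\lambda\ge1$. Since $\omega^2+(2\pi-\omega)^2\ge2\pi^2$, we obtain

$$\int_0^\pi e^{-\lambda\omega^2}d\mu'=O(\lambda^2e^{-\pi^2\lambda}),\qquad d\mu'=\frac{\omega^6\,d\mu}{\sin^2(\omega/2)}.$$

For $b<\pi$, the function $\int_{\omega<b}e^{\lambda(b^2-\omega^2)}d\mu'$ is consequently bounded on the positive axis. It is also entire, of exponential type, and bounded for $\mathrm{Re}\,\lambda\le0$. By the Phragmén–Lindelöf and Liouville theorems it is constant, and letting $\lambda\to-\infty$ shows that it is zero. Uniqueness of the Laplace transform gives $\mu=0$.

For the Haar basis we adapt Greenhall's spectral ambiguity of the Allan variance [20] to discrete time. Let $\chi(x)=\cos(2\pi\log_2|x|)$ and

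$$h(\omega)=\frac{\sin^4(\omega/2)}{f(\omega)}\sum_l\frac{\chi(\omega_l)}{|\omega_l|^3}.$$

This function is bounded and nonzero. The identity $\sin^4y=\sin^2y-\frac14\sin^22y$ telescopes to $\sum_{n\in\mathbb Z}4^{-n}\sin^4(2^ny)=y^2$. Splitting the integral into octaves, we find

$$\langle u_s,h\rangle\propto\int_0^\infty\sin^4(sx/4)\,\chi(x)\frac{dx}{x^3}=\frac{s^2}{16}\int_1^2\chi(x)\frac{dx}x=0.\qquad∎$$

The condition $f\ge c|\omega|$ includes $1/\omega$ pressure spectra. Note that no single TDG scale separated the classes in Ref. [6]. Statement (B) shows that, within the model, this basis nevertheless retains all the discriminating information once scales are combined.

We come now to the scaling exponents. The splitting (5) is in the spirit of the Rao–Blackwell and Hájek convolution theorems [18], and gives only $d(T)\le d(T^*)$. Equality would hold if the higher-order terms cancelled between scales or neighbouring positions. This has to be excluded, since the weights $a_s$ have both signs and nearby scales are strongly correlated.

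**(C)** *Suppose that at least one derivative $c_{q,s}=\partial T/\partial Z_q(s)$ is nonzero at the limiting point. Then $\gamma>0$. Consequently, whenever $d(T)>0$,*

$$d(T)<d(T^*)\le D.\tag{11}$$

*For $T=\tau(q)$, with $f$, $K$ and the scales fixed, $\gamma\sim2^{q-1/2}\sum_sa_s^2$ as $q\to\infty$. The gain $d(\tau^*)/d(\tau)$ is then at least $c\,2^{q/2}/q$, with $c>0$ independent of $h$ and $q$.*

To prove this, put $F_s=\sum_qc_{q,s}F_q$ and $\varphi_s(t)=\sum_qc_{q,s}|t|^q$. Keep only the scales with $\varphi_s\not\equiv0$. There is at least one, because distinct powers are linearly independent. For $j_i\in\{-1,0,1\}$, let $C_s(j_1,\dots,j_k)=E[\partial_{j_1}\cdots\partial_{j_k}F_s]$. The term of order $k$ in $\sum_sF_s(x^s(0))$ has spectral kernel $B_k/k!$, where

$$B_k(\nu_1,\dots,\nu_k)=\sum_s\ \prod_{i=1}^kH_s(\nu_i)\sum_{j_1,\dots,j_k}C_s(j_1,\dots,j_k)\,e^{i(j_1\nu_1+\dots+j_k\nu_k)}.$$

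The spectral density of this term is a finite sum of convolutions of bounded functions, so it is continuous. Its contribution to the limiting variance is its value at zero frequency (compare the continuous-time formula in Ref. [16]). Different orders are orthogonal, so for $k\ge4$

$$\gamma\ge\frac1{k!}\int_{\nu_1+\dots+\nu_k\equiv0}|B_k|^2\prod_{i=1}^kf(\nu_i)\prod_{i=1}^{k-1}\frac{d\nu_i}{2\pi}.\tag{12}$$

Assume that $\gamma=0$. Since $f>0$ almost everywhere and odd orders vanish, $B_k=0$ on $\sum\nu_i=0$ for every $k\ge3$. Fix real $\nu_3,\dots,\nu_k$ away from the isolated zeros of the $H_s$. Put $\theta=-\sum_{i\ge3}\nu_i$, $\nu_1=\zeta$ and $\nu_2=\theta-\zeta$. Then

$$\sum_sH_s(\zeta)H_s(\theta-\zeta)\,Q_s(\zeta)=0\tag{13}$$

for real $\zeta$, and hence for all complex $\zeta$. Here $Q_s$ is a trigonometric polynomial of degree at most two. Its coefficient of $e^{2i\zeta}$ is a nonzero multiple of

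$$\Gamma_s=\sum_{j_3,\dots,j_k}C_s(1,-1,j_3,\dots,j_k)\,e^{i(j_3\nu_3+\dots+j_k\nu_k)}.$$

We isolate one scale by its growth in the complex plane. Suppose first that TDG scales occur, and let $s_*$ be the largest. Take $\omega=x\pm iy$, with $y$ a positive integer multiple of $s_*^{-2}$. The phases of the exponentials in (3) are then independent of $l$. The sum over $l$ has modulus

$$e^{s_*^2y^2/2}\,\Big|\sum_l(x+2\pi l\pm iy)^3e^{-s_*^2(x+2\pi l)^2/2}\Big|,$$

and the last sum is a cubic in $y$ with nonzero leading coefficient. Unless $Q_{s_*}\equiv0$, the term $s_*$ of (13) therefore has modulus at least $e^{s_*^2y^2-O(y)}$ along this sequence of points $\zeta=iy$. The other TDG terms are at most $e^{s^2y^2+O(y)}$ with $s<s_*$, and the Haar terms are $e^{O(y)}$. So $Q_{s_*}\equiv0$, and $\Gamma_{s_*}=0$.

If only Haar scales occur, let $s_*$ again be the largest. By (3), $H_s(\zeta)H_s(\theta-\zeta)$ has highest frequency exactly $s-2$. The coefficient of $e^{is_*\zeta}$ in (13) comes from $s_*$ alone, and again $\Gamma_{s_*}=0$.

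This holds for almost all $\nu_3,\dots,\nu_k$. Hence $C_{s_*}(1,-1,j_3,\dots,j_k)=0$ for all $k\ge3$ and all indices. Let $\mathcal N$ be the Gaussian density of $x^{s_*}$, and put $c_0=C_{s_*}(1,-1)$. The distribution $\mathcal N\cdot(\partial_1\partial_{-1}F_{s_*}-c_0)$ then annihilates every polynomial. Its Fourier transform is entire with all derivatives zero at the origin, so

$$\partial_1\partial_{-1}F_{s_*}=c_0.\tag{14}$$

Direct differentiation, however, gives

$$\partial_1\partial_{-1}F_{s_*}=\varphi_{s_*}(x_0)\prod_{j=\pm1}\big[\delta(x_j+|x_0|)-\delta(x_j-|x_0|)\big].$$

This is a nonzero measure carried by finitely many lines, and it cannot be a constant. Thus $\gamma>0$, and (11) follows from (A).

It remains to treat large $q$. Let $m_q$ be the $q$th absolute moment of a standard normal variable, and let $\rho_j=R_j/R_0$. Then $z_q=m_qR_0^{q/2}p_q(\rho_1,\rho_2)$. Here $p_q$ averages, with weight proportional to $|t|^qe^{-t^2/2}$, the probability $b(t)$ of a modulus maximum given $x_0=t\sqrt{R_0}$.

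Since $|\rho_1|<1$, we have $1-b(t)\le Ce^{-ct^2}$. Differentiating the conditional density and using the Cauchy–Schwarz inequality gives $|\nabla_\rho b|\le C(1+|t|)\sqrt{1-b}$. The weight moves to infinity with $q$, so $p_q\to1$ and $\nabla p_q\to0$. The function $u$ of $\tau(q)$ is therefore

$$u_\tau=q\sum_sa_su_s+o(1).\tag{15}$$

The total variance $\|u_\tau\|^2+\gamma$ is the sum over $s,s',n$ of $a_sa_{s'}$ times the covariance of $F_q(x^s(0))$ and $F_q(x^{s'}(n))$, each divided by its mean. For $s=s'$ and $n=0$ this covariance is asymptotic to $m_{2q}/m_q^2\sim2^{q-1/2}$.

In every other term, the two standardized central coefficients $U,V$ have correlation $|\rho|<1$, because their filters are not proportional. The inequality $4|UV|\le\max_\pm(U\pm V)^2$ gives

$$E|UV|^q\le2\left(\frac{1+|\rho|}2\right)^qm_{2q},$$

so each such term is $o(2^q)$. Moreover, even functions of two Gaussian vectors have correlation bounded in modulus by the square of the largest canonical correlation, as the Hermite expansion shows. These squares are summable in $n$ and independent of $q$. Dominated convergence gives $\|u_\tau\|^2+\gamma\sim2^{q-1/2}\sum a_s^2$. Together with (15) and (6), this completes the proof. ∎

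In particular $d(\tau(q))\to0$ at large $q$, whereas $d(\tau^*(q))$ tends to the separation given by the slope of $\log\sigma_w$.

For $q=1$, the case singled out in Ref. [6], the improved exponent is elementary:

$$\tau^*(1)=\sum_sa_s\log z_1(\hat R(s)),\qquad z_1=\frac{\sqrt{R_0}}{\pi^{3/2}}\sum_\pm\sqrt{1\pm\rho_1}\,\arccos\kappa_\pm,\tag{16}$$

where

$$\kappa_\pm=\frac{\alpha_\pm\beta}{\sqrt{(1-\alpha_\pm^2)(1-\beta^2)}},\qquad\alpha_\pm=\frac{1\pm2\rho_1+\rho_2}{2(1\pm\rho_1)},\qquad\beta=\frac{1-\rho_2}{2\sqrt{1-\rho_1^2}}.$$

To see this, note that $z_1$ is twice the Gaussian integral of $x_0$ over the cone where $L_\pm=x_0\pm x_1$ and $L'_\pm=x_0\pm x_{-1}$ are all positive. Integration by parts gives one term per face. The face $L_\pm=0$ contributes $\sqrt{R_0(1\pm\rho_1)/4\pi}$ times the conditional probability that both $L'_+$ and $L'_-$ are positive. The variables $L'_\pm$ and $L'_\mp$ are uncorrelated, and their correlations with $L_\pm$ are $\alpha_\pm$ and $\beta$. Their conditional correlation is thus $-\kappa_\pm$, and the probability is $(\arccos\kappa_\pm)/2\pi$. The other two faces contribute the same amounts, which gives (16).

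The strict loss also holds for later multifractal methods, in their sliding-window forms. Consider a measure built from averages of even, polynomially bounded functions of finitely many increments. Suppose that exactly one function $F$ with nonzero weight has the widest window $X_1,\dots,X_L$. Define the companion by inserting sample covariances of $X$ into the Gaussian means. The proof of (A) is unchanged. In (13), take $H_s=1$ and the coefficient of $e^{i(L-1)\zeta}$. As in (14), $\gamma=0$ forces $\partial_1\partial_LF$ to be constant. This fails in both of the following cases.

- For wavelet leaders [21], $F$ is the $q$th power of the largest modulus among several coefficients, none of which involves both ends of the window. Setting the interior variables to zero leaves $\max(a|X_1|,b|X_L|)^q$ with $a,b>0$. Its mixed difference $-\min(a|X_1|,b|X_L|)^q$ is not bilinear.
- For multifractal detrended fluctuation analysis [22] with $q\ne2$, $F=V^{q/2}$. Here $V$ is a nonnegative quadratic form involving both ends, which we take to have rank at least two. By homogeneity the constant would be zero. Then $V\,\partial_1\partial_LV=(1-q/2)\,\partial_1V\,\partial_LV$, which is impossible because $V$ is not a product of real linear forms.

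We can now return to the $\sigma_w$–$\tau$ plane of Ref. [6]. Take $\log\sigma_w(s)$ and $\tau(q)$, each in either basis, with separations $d_\sigma,d_\tau>0$. Choose their signs so that both are larger in the positives, and let $r$ be their limiting correlation within a class. Put $\mathcal E=d(\tau)^2/d(\tau^*)^2$, which does not depend on $h$.

**(D)** *One has $r^2<\mathcal E<1$ and*

$$D^2\ \ge\ d_\sigma^2+\frac{(d_\tau-rd_\sigma)^2}{\mathcal E-r^2}.\tag{17}$$

*The right side is the squared separation of the best linear combination of $\log\sigma_w$ and $\tau^*$. For the same $f$ and $K$, every pair of positive values $(d_\sigma,d_\tau)$ occurs for some $h$ with equality in (17). If the two measures tie at the value $d$, then*

$$\frac{D^2}{d^2}\ \ge\ 1+\frac{(1-r)^2}{\mathcal E-r^2}\ >\ \frac2{1+r}\ >\ 1.\tag{18}$$

Indeed, $\langle u_s,1\rangle=\frac12$. Since $z_q$ is homogeneous of degree $q/2$ in $R$, we also have $\langle u_\tau,1\rangle=\frac q2\sum a_s=0$. As $u_\tau\ne0$, the two functions are linearly independent. Give them the chosen signs and normalize them to unit vectors $e_1,e_2$ in the scalar product $(a,b)=\langle a,(I+K)b\rangle$. By (A),

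$$(v,v)=D^2,\qquad(e_1,v)=d_\sigma,\qquad(e_2,v)=d_\tau/\sqrt{\mathcal E},\qquad(e_1,e_2)=r/\sqrt{\mathcal E}.$$

Independence gives $r^2<\mathcal E$, and (C) gives $\mathcal E<1$. The right side of (17) is the squared length of the projection of $v$ on the plane of $e_1,e_2$. That projection is also the best $u$ in the plane. Finally, taking $v$ in the plane and $h=(I+K)v$ realizes any prescribed pair, with equality. ∎

Equal significance thus depends on the particular signature $h$, and when it occurs the common separation is strictly below the intrinsic one.

To illustrate the size of the gap, note that the probabilities of Ref. [6] match the one-sided normal approximation for 12 and 13 misordered pairs out of 90. This corresponds to ROC areas near 0.86. If that were the population value, (18) would give an attainable area of at least about 0.89 for $r=\frac12$, and about 0.94 for $r=0$. These figures are not clinical estimates, since $r$ was not reported and $s$ and $q$ were chosen on the same nineteen subjects.

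The results have definite limits. The scales are fixed as $M\to\infty$, and we give no error bound at $M=2^{10}$. The advantage of $T^*$ over $T$ matters only when sampling error is not negligible beside individual variability, and at $q=1$ we have proved it strict without evaluating it. The optimal weights in (B) and (D), unlike the companion, depend on the population and must be learned from separate subjects. Finally, non-Gaussian classes may share a spectrum and differ in higher-order statistics, which maxima can detect and second moments cannot. Equation (5) provides a check on this last point: $\tau-\tau^*$ must have the same centred limiting law in both classes.

In summary, for Gaussian records each modulus-maxima exponent is asymptotically a function of fixed-scale fluctuations plus an independent noise. No finite choice of scales, moments or weights removes that noise, while the companion statistic does. A tie between a fluctuation and an exponent leaves unused at least the separation given by (18), and combinations of Gaussian-basis fluctuations approach the intrinsic value. The size of these gains in syncope patients remains to be measured.

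---

[1] S. Thurner, M. C. Feurstein, and M. C. Teich, Phys. Rev. Lett. **80**, 1544 (1998).

[2] J. F. Muzy, E. Bacry, and A. Arneodo, Phys. Rev. Lett. **67**, 3515 (1991).

[3] L. A. N. Amaral, A. L. Goldberger, P. Ch. Ivanov, and H. E. Stanley, Phys. Rev. Lett. **81**, 2388 (1998).

[4] S. Thurner, M. C. Feurstein, S. B. Lowen, and M. C. Teich, Phys. Rev. Lett. **81**, 5688 (1998).

[5] Y. Ashkenazy *et al.*, Europhys. Lett. **53**, 709 (2001).

[6] A. Marrone, A. D. Polosa, G. Scioscia, S. Stramaglia, and A. Zenzola, Phys. Rev. E **60**, 1088 (1999).

[7] W. S. Liggett, Ann. Math. Statist. **42**, 1348 (1971).

[8] G. K. Golubev, M. Nussbaum, and H. H. Zhou, Ann. Statist. **38**, 181 (2010).

[9] M. Hallin, M. Taniguchi, A. Serroukh, and K. Choy, Ann. Statist. **27**, 2054 (1999).

[10] D. B. Percival, Biometrika **82**, 619 (1995).

[11] B. Audit, E. Bacry, J. F. Muzy, and A. Arneodo, IEEE Trans. Inf. Theory **48**, 2938 (2002).

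[12] J.-F. Coeurjolly, Stat. Inference Stoch. Process. **4**, 199 (2001).

[13] O. Kouamo, C. Lévy-Leduc, and E. Moulines, arXiv:1011.4370.

[14] V. Lakmini and B. Vidakovic, arXiv:2611.28538.

[15] J.-M. Azaïs, F. Dalmao, and C. Delmas, arXiv:2401.09117.

[16] L. Gass, arXiv:2501.07356.

[17] M. A. Arcones, Ann. Probab. **22**, 2242 (1994).

[18] A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998).

[19] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).

[20] C. A. Greenhall, IEEE Trans. Instrum. Meas. **47**, 623 (1998).

[21] H. Wendt, P. Abry, and S. Jaffard, IEEE Signal Process. Mag. **24**(4), 38 (2007).

[22] J. W. Kantelhardt *et al.*, Physica A **316**, 87 (2002).
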